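# The sum-product estimate with exponent 419/321 in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a field of characteristic $p$ and let $A\subset F$ have $|A|\le p^{1/2}$. We prove that $\max(|A+A|,|AA|)\ge |A|^{419/321-o(1)}$. Here $419/321\approx1.3053$. The best previous exponent in positive characteristic was $49/38\approx1.2895$, proved by Lewko for $|A|\le p^{1/3}$.

## 1. Introduction

Bourgain, Katz and Tao [BKT] proved that if $A\subset\mathbb F_p$ and $p^\delta<|A|<p^{1-\delta}$, then
$$\max(|A+A|,|AA|)\ge c(\delta)|A|^{1+\varepsilon(\delta)}$$
for some unspecified $\varepsilon(\delta)>0$. The table lists some of the later explicit exponents for small sets, up to factors $|A|^{o(1)}$.

| Exponent | Source |
|---|---|
| $15/14$ | Garaev [G] |
| $12/11$ | Rudnev [R] |
| $6/5$ | Roche-Newton, Rudnev and Shkredov [RRS] |
| $11/9$ | Rudnev, Shakan and Shkredov [RSS] |
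| $5/4$ | Mohammadi and Stevens [MS] |
| $52/41\approx1.2683$, for size at most $p^{41/71}$ | Lewko [L] |
| $49/38\approx1.2895$, for size at most $p^{1/3}$ | Lewko [L] |

Lewko's bounds come from his Szemerédi–Trotter theorem for arbitrary fields. Miao and Xie [MX] independently found a similar incidence estimate. Zhi [Z] has since obtained the same exponent $49/38$ for related expanders when $|A|\le p^{1/2}$. To my knowledge, $49/38$ is the best sum-product exponent known for sets of polynomial size in $\mathbb F_p$.

**Theorem 1.** There are absolute constants $c,C>0$ such that the following holds. If $F$ is a field of characteristic $p>0$ and $A\subset F$ satisfies $2\le |A|\le p^{1/2}$, then
$$\max(|A+A|,|AA|)\ \ge\ c\,\frac{|A|^{419/321}}{(\log |A|)^{C}}.$$

Thus, in this range, the theorem of [BKT] holds for every $\varepsilon<98/321$.

More is known over $\mathbb R$. There Solymosi [So2] obtained $4/3$ and the record is $135/101$ [HE], but these arguments use the ordering of the field. In the other direction, the true exponent in $\mathbb F_p$ is strictly less than $2$ [BSSZ].

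**What is new.** The main new ingredient is Proposition 6, which bounds the third *multiplicative* energy using the sumset and the product set together. We count collinear triples of $(A+A)^2$ on translates of lines through the origin. These lines go back to Solymosi [So1]. Different translates can coincide, and we control the resulting multiplicity through the fourth additive energies of the sets $A\cap s^{-1}A$.

The other ingredients adapt known arguments:

- Lemmas 2 and 3 follow Konyagin and Rudnev [KR] and Xue [X].
- Lemma 4 is a form of Shakan's decomposition [Sh], as used by Bloom [B] and Lewko [L].
- Lemma 5 is Cushman's refinement [C] of the method of Schoen–Shkredov [SS] and Rudnev–Stevens [RS]. We keep the third energy as a separate parameter, so that both Lemma 3 and Proposition 6 can be inserted into it.

All of these are proved below in the form we need. The only external result used is Lewko's incidence theorem.

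## 2. Notation and incidences

Let $N=|A|$, so that $N^2\le p$. We may assume that $0\notin A$ and that $N$ is large. Put
$$K=\max(|A+A|,|AA|)/N.$$
We write $a\ll b$ for $a\le Cb$, and $a\lesssim b$ for $a\le C(\log N)^Cb$, with $C$ absolute. Dyadic pigeonholing is applied only to positive integers of size $N^{O(1)}$.

For finite subsets of an abelian group, define
$$r_X(d)=|X\cap(X-d)|,\qquad E_q(X)=\sum_d r_X(d)^q,$$
$$T(X,Y,Z)=\#\{(x,y,z)\in X\times Y\times Z:\ x+y=z\}.$$
By Cauchy–Schwarz, $E_2(X)\ge |X|^4/|X+X|$. Superscripts $+$ and $\times$ indicate the groups $(F,+)$ and $F^*$. For subsets of $F$, the function $r_X$ without a superscript is additive.

**Incidence theorem** (Lewko [L, Theorem 1]). Any $m$ points and $n$ distinct lines in $F^2$ have at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.

A line contains at most $|Y|$ points of $Y\times Y$, and $\min(|Y|^2,|Y|L)\le |Y|^{4/3}L^{2/3}$. Hence the number of incidences between $Y\times Y$ and $L$ lines is
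$$\ll |Y|^{4/3}L^{2/3}+L\,(1+|Y|^2/N^2).\tag{1}$$
It follows that there is an absolute constant $C_0$ such that
$$\#\{\ell:\ |\ell\cap(Y\times Y)|\ge h\}\ll |Y|^4/h^3\quad\text{whenever } h\ge C_0(1+|Y|^2/N^2).\tag{2}$$

## 3. Popular differences in sets with few products

**Lemma 2.** Let $X\subset A$ and $P=|XX|$. Let $Y,Z\subset F$ be finite, with $|Y|\le N$. Then
$$T^+(X,Y,Z)\lesssim P^{1/4}|Y|^{5/6}|Z|^{2/3}+P^{1/3}(|Y||Z|)^{2/3}+P^{1/2}|Y|\,(1+|Z|/N).$$

*Proof.* Write $T=T^+(X,Y,Z)$ and assume $T>0$. Pigeonholing gives $X'\subset X$ and $\tau\ge1$ with $\tau|X'|\gtrsim T$, such that every element of $X'$ has at least $\tau$ representations as $z-y$.

We have $E_2^\times(X')\ge |X'|^4/P$. So there are $k\ge 1$ and a set $W$ of $w$ ratios, each with at least $k$ representations $x'/x$ with $x,x'\in X'$, such that $wk^2\gtrsim|X'|^4/P$. Since $wk\le|X'|^2$, we also have
$$w=\frac{(wk)^2}{wk^2}\lesssim P.$$

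Each pair $(x,x')\in X'\times X'$ with $x'/x\in W$ is the difference of a point of $Z\times Z$ and a point of $Y\times Y$ in at least $\tau^2$ ways. The line joining these two points has slope in $W$. Let $y_\ell$ and $z_\ell$ be the numbers of points of $Y\times Y$ and $Z\times Z$ on a line $\ell$. Summing over the lines with slope in $W$ gives
$$\sum_\ell y_\ell z_\ell\ge wk\tau^2\gtrsim (w/P)^{1/2}T^2.$$

Pigeonhole to a family of $L$ such lines with $h\le y_\ell<2h$, where $h\ge1$. Parallel lines are disjoint, so $Lh\le w|Y|^2$. By (1),
$$(w/P)^{1/2}T^2\lesssim hL^{2/3}|Z|^{4/3}+w|Y|^2(1+|Z|^2/N^2).$$
If $h\ge2C_0$, then $Lh^3\ll|Y|^4$ by (2), and so
$$hL^{2/3}=(Lh)^{1/2}(Lh^3)^{1/6}\ll w^{1/2}|Y|^{5/3}.$$
If $h<2C_0$, then $hL^{2/3}\ll w^{2/3}|Y|^{4/3}$. Now divide by $(w/P)^{1/2}$, use $w\lesssim P$, and take square roots. ∎

**Lemma 3.** Let $X\subset A$ and $P=|XX|$. For every $t\ge1$,
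$$\#\{d:\ r_X(d)\ge t\}\lesssim \frac{P^{3/2}|X|^4}{t^6}+\frac{P|X|^2}{t^3}.\tag{3}$$
Moreover,
$$E_3^+(X)\lesssim P^{3/4}|X|^{5/2},\tag{4}$$
$$E_4^+(X)\lesssim P|X|^3.\tag{5}$$

*Proof.* Let $D=\{d:r_X(d)\ge t\}$, which we may assume is nonempty. Put $n=|X|$ and $\mu=\max(n,|D|)$. Then $t\le n$, $t|D|\le n^2$, and
$$t|D|\le T^+(X,D,X)=T^+(X,-X,-D).$$
Apply Lemma 2 to whichever of these two expressions has the smaller set in the middle. This gives
$$t|D|\lesssim P^{1/4}(n|D|)^{5/6}\mu^{-1/6}+P^{1/3}(n|D|)^{2/3}+P^{1/2}|D|.$$
If the last term dominates, then $t^2\lesssim P$, and so $t^3|D|\lesssim Pn^2$. Thus in every case
$$t^6|D|\mu\lesssim P^{3/2}n^5\qquad\text{or}\qquad t^3|D|\lesssim Pn^2.$$

Since $\mu\ge n$, this proves (3). Using $\mu\ge|D|$ in the first alternative and $P\le n^2$ in the second, we get $t^3|D|\lesssim P^{3/4}n^{5/2}$. Using $\mu\ge(n|D|)^{1/2}$ in the first and $t\le n$ in the second, we get $t^4|D|\lesssim Pn^3$. Summing over dyadic $t$ proves (4) and (5). ∎

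## 4. Control

For a finite set $X$ in an abelian group, define
$$\Lambda(X)=\max\left\{\frac{T(X,Y,Z)}{(|Y||Z|)^{2/3}}:\ 1\le|Y||Z|\le N^3\right\},$$
where $Y,Z$ range over subsets of the group. This is a truncated version of Bloom's control parameter [B]. It is monotone in $X$ and subadditive under unions.

If $|Y|\le N^2$ and $Z$ is any finite set, then
$$T(X,Y,Z)\ll\Lambda(X)\left((|Y||Z|)^{2/3}+\frac{|Y||Z|}{N}\right).\tag{6}$$
Indeed, when $|Y||Z|>N^3$, split $Z$ into $O(|Y||Z|/N^3)$ parts of size at most $N^3/|Y|$. Each part contributes at most $\Lambda(X)N^2$.

**Lemma 4.** For every $\lambda>0$ there is a partition $A=U\sqcup V$ with
$$\Lambda^+(U)\lesssim N/\lambda,\qquad \Lambda^\times(V)\le\lambda.$$

*Proof.* Suppose that $X\subset A$ has $\Lambda^\times(X)>\lambda$, witnessed by sets $B,C\subset F^*$ with $|B||C|\le N^3$. Pigeonholing gives a nonempty $X'\subset X$ and $\tau\ge1$ with
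$$\tau|X'|\gtrsim\lambda(|B||C|)^{2/3},$$
such that for each $x\in X'$ the equation $xb=c$ has at least $\tau$ solutions in $B\times C$.

Let $Y,Z\subset F$ satisfy $1\le|Y||Z|\le N^3$. Put $\Omega=|Y||Z||B||C|$, so that $\Omega\le p^3$. Then
$$\tau\, T^+(X',Y,Z)\le I:=\#\{(y,z,b,c)\in Y\times Z\times B\times C:\ b(z-y)=c\}.$$
The number $I$ counts incidences between the points of $Z\times C$ and $|Y||B|$ distinct lines. By the incidence theorem,
$$I\ll\Omega^{2/3}+|Y||B|+|Z||C|.$$
Any three of $y,z,b,c$ determine the fourth. Hence $I^2|Y||B|\le\Omega^2$ and $I^2|Z||C|\le\Omega^2$. Therefore $I^3\ll I^2\Omega^{2/3}+\Omega^2$, which gives $I\ll\Omega^{2/3}$. It follows that
$$\Lambda^+(X')\ll(|B||C|)^{2/3}/\tau\lesssim|X'|/\lambda.$$

Starting from $A$, remove such sets $X'$ one at a time until the remainder $V$ has $\Lambda^\times(V)\le\lambda$. Let $U$ be the union of the removed sets. Subadditivity gives $\Lambda^+(U)\lesssim N/\lambda$. ∎

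**Lemma 5.** Let $U$ be a subset of an abelian group with $N/2\le|U|\le N$ and $|U+U|\le KN$. Put $E=E_3(U)$ and $\Lambda=\Lambda(U)$. Then
$$N^{58}\lesssim K^{29}E^{12}\Lambda^{15}\qquad\text{or}\qquad N^{33}\lesssim K^{19}E^{7}\Lambda^{5}.$$

*Proof.* **Regularization.** Let $L=\log_2N$. For $X\subset U$, call a sum *popular* if it has at least $|X|^2/(100LKN)$ representations in $X+X$. Let $X^*$ be the set of $x\in X$ for which $x+b$ is popular for at least $\frac34|X|$ elements $b\in X$.

At most $|X|^2/(100L)$ pairs have an unpopular sum, so $|X\setminus X^*|\le|X|/(25L)$. Starting from $U$, up to $4L$ iterations of $X\mapsto X^*$ therefore retain at least half of $U$. Since $1\le E_{12/7}(X)\le N^3$ for nonempty $X$, some set $X$ in this sequence satisfies
$$|X|\ge N/4,\qquad E_{12/7}(X^*)\ge\tfrac12E_{12/7}(X).$$
Fix this $X$ and write $\mathcal E=E_{12/7}(X)$. Pigeonholing gives $t\ge1$ and a set $D$ such that $r_{X^*}\ge t$ on $D$ and
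$$t^{12/7}|D|\gtrsim\mathcal E,\qquad t|D|\le N^2.\tag{7}$$
We estimate in two ways the quantity
$$\mathcal N=\#\{(x_1,x_2,x_3,x_4,d)\in X^4\times D:\ x_1+x_2+d=x_3+x_4\}.$$

**Lower bound.** There are at least $t|D||X|/2$ triples $(c,c',b)\in X^*\times X^*\times X$ for which $c'-c\in D$ and both $b+c$ and $b+c'$ are popular. Map each triple to $(b+c,b+c')$. Two triples with the same image differ by a vector $(e,e,-e)$, so there are at most $E$ ordered pairs of triples with the same image.

By Cauchy–Schwarz, there are $\gg t^2|D|^2N^2/E$ pairs of popular sums with difference in $D$. Expanding both sums gives
$$\mathcal N\gtrsim\frac{t^2|D|^2N^4}{K^2E}.\tag{8}$$

**Upper bound.** Put $f(v)=\#\{(x,d)\in X\times D:x+d=v\}$. Then
$$\mathcal N=\sum_{x\in X}\sum_e r_X(e)f(x+e).$$
So there are level sets $D'=\{t'\le r_X<2t'\}$ and $W=\{\tau\le f<2\tau\}$ with
$$\mathcal N\lesssim t'\tau\,T(X,D',W).$$
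They satisfy $t'|D'|\le N^2$ and $\tau|W|\le T(X,D,W)\le N|D|$. Applying (6) to $T(X,D,W)$ shows that
$$\tau\ll\Lambda|D|/N\qquad\text{or}\qquad\tau^3|W|\ll\Lambda^3|D|^2.$$

In the first case, the trivial bound $T(X,D',W)\le N|D'|$ gives $\mathcal N\lesssim\Lambda N^2|D|$. In the second case we apply (6) to $T(X,D',W)$ and use
$$\tau|W|^{2/3}=(\tau|W|)^{1/2}(\tau^3|W|)^{1/6}\ll\Lambda^{1/2}N^{1/2}|D|^{5/6},$$
$$t'|D'|^{2/3}=(t'|D'|)^{1/5}\big((t')^{12/7}|D'|\big)^{7/15}\le N^{2/5}\mathcal E^{7/15}.$$
In both cases we obtain
$$\mathcal N\lesssim\Lambda^{3/2}N^{9/10}\mathcal E^{7/15}|D|^{5/6}+\Lambda N^2|D|.\tag{9}$$

**Conclusion.** Suppose the first term of (9) dominates. By (7), $t^2|D|^{7/6}\gtrsim\mathcal E^{7/6}$. So (8) gives $\mathcal E^{7/10}\lesssim K^2E\Lambda^{3/2}N^{-31/10}$, that is,
$$\mathcal E^7\lesssim K^{20}E^{10}\Lambda^{15}N^{-31}.$$
Suppose instead that the second term dominates. Then $t^2|D|\lesssim K^2E\Lambda N^{-2}$, and (7) gives
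$$\mathcal E^7\lesssim(t^2|D|)^5(t|D|)^2\lesssim K^{10}E^5\Lambda^5N^{-6}.$$
Finally, Cauchy–Schwarz and Hölder give
$$N^{27}K^{-9}\ll E_2(X)^9\le\mathcal E^7E^2.$$
Inserting the two bounds for $\mathcal E^7$ gives the two alternatives. ∎

## 5. The third multiplicative energy

**Proposition 6.** Suppose that $K\le N^{1/3}$. Let $V\subset A$ satisfy $|V|\ge N/2$ and $\Lambda^\times(V)\le N^{55/108}$. Then
$$E_3^\times(V)\lesssim K^{10/3}N^{22/9}.$$

*Proof.* Write $E=E_3^\times(V)$, $\Lambda=\Lambda^\times(V)$ and $\Pi=KN$. For $s\in F^*$ put $V_s=V\cap s^{-1}V$. Then
$$\sum_s|V_s|\le N^2,\qquad\sum_s|V_s|^3=E.$$
Since $K^4N^2\le K^{10/3}N^{22/9}$, we are done whenever $E\lesssim K^4N^2$.

**Step 1: collinear triples in $(A+A)^2$.** Pigeonholing gives $u\ge1$ and $R\subset F^*$ such that $|V_s|\ge u$ for all $s\in R$ and $|R|u^3\gtrsim E$. Since $|R|u\le N^2$, we have $E\lesssim N^2u^2$. So we may assume that $u\ge C_0(1+K^2)$.

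Let $Q=(A+A)\times(A+A)$. Consider all tuples
$$(s,a_1,a_2,a_3,y,y')\quad\text{with } s\in R,\quad a_1,a_2,a_3\in V_s,\quad y,y'\in V.$$
There are $\gtrsim N^2E$ of them. Map each tuple to $(\ell,q_1,q_2,q_3)$, where $\ell$ is the line of slope $s$ through $(y,y')$ and
$$q_i=(y+a_i,\ y'+sa_i)\in\ell\cap Q.$$
Every line that arises contains at least $|V_s|\ge u$ points of $Q$. By (2) and dyadic summation, the image has size at most
$$\sum_{\ell:\,|\ell\cap Q|\ge u}|\ell\cap Q|^3\lesssim K^4N^4.$$

Two tuples with the same image have the same $s$. Moreover, for some $e\in F$, the second is obtained from the first by
$$a_i\mapsto a_i+e,\qquad y\mapsto y-e,\qquad y'\mapsto y'-se.$$
Cauchy–Schwarz therefore gives
$$E^2\lesssim K^4\sum_{s\in F^*}\sum_{e\in F}r_{V_s}(e)^3\,r_V(e)\,r_V(se).\tag{10}$$
The terms with $e=0$ sum to at most $N^2E$. If they make up at least half of the sum, then $E\lesssim K^4N^2$ and we are done. So we may restrict the sum to $e\ne0$.

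Pigeonholing gives powers of two $\rho,t_1,t_2$ and a nonempty set $\mathcal J\subset F^*\times F^*$, of size $J$, such that
$$r_{V_s}(e)\in[\rho,2\rho),\qquad r_V(e)\in[t_1,2t_1),\qquad r_V(se)\in[t_2,2t_2)$$
for all $(s,e)\in\mathcal J$, and
$$E^2\lesssim K^4\Sigma,\qquad\text{where }\Sigma=J\rho^3t_1t_2.\tag{11}$$

Since $V_{1/s}=sV_s$, the involution $(s,e)\mapsto(1/s,se)$ preserves $r_{V_s}(e)$ and exchanges $r_V(e)$ with $r_V(se)$. We may thus assume $t_2\le t_1$. Also $sV_s\subset V$, so $r_{V_s}(e)\le r_V(se)$. Hence
$$\rho\le t_2\le t_1.$$

**Step 2: four bounds for $J$.** Let $D_i=\{d\ne0:\ t_i\le r_V(d)<2t_i\}$. We claim that:

- **(a)** $J\le|D_1||D_2|$;
- **(b)** $J\rho^3\ll N^4$;
- **(c)** $J\rho^4\lesssim\Pi E$;
- **(d)** $J\rho^3\ll\Lambda^3t_1^2|D_1|$.

For (a), the map $(s,e)\mapsto(e,se)$ is injective because $e\neq0$.

For (b), associate to $(s,e)\in\mathcal J$ the line $\{(x,s(x+e)):x\in F\}$. These lines are distinct. Each contains at least $\rho$ points of $V\times V$, namely the points $(a,s(a+e))$ with $a,a+e\in V_s$. If $\rho\ge2C_0$, then (b) follows from (2). Otherwise it follows from (a), since $|D_i|\le N^2$.

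For (c), apply (5) to each set $V_s$, noting that $|V_sV_s|\le\Pi$. This gives
$$J\rho^4\le\sum_sE_4^+(V_s)\lesssim\Pi\sum_s|V_s|^3=\Pi E.$$

For (d), fix $e\in D_1$. Put $Y=V\cap(V-e)$ and $R_e=\{s:(s,e)\in\mathcal J\}$. Then $|Y|<2t_1$. Also $R_e\subset V/V$, so $|Y||R_e|\le N^3$. For each $s\in R_e$ there are at least $\rho$ elements $a\in Y$ with $sa\in V$. Therefore
$$\rho|R_e|\le T^\times(V,Y^{-1},R_e)\le\Lambda\,(2t_1|R_e|)^{2/3}.$$
So $\rho^3|R_e|\ll\Lambda^3t_1^2$. Summing over $e\in D_1$ proves (d).

**Step 3: combining the bounds.** Put $t_0=\Pi^{1/6}N^{2/3}$. By (3),
$$t_i^6|D_i|\lesssim\Pi^{3/2}N^4\ \text{ if }t_i\le t_0,\qquad t_i^3|D_i|\lesssim\Pi N^2\ \text{ if }t_i>t_0.\tag{12}$$

*Case 1: $t_1\le t_0$.* By (b), (c), (a) and (12),
$$\Sigma^6=(J\rho^3)^2(J\rho^4)^3(Jt_1^6t_2^6)\lesssim N^8(\Pi E)^3(\Pi^{3/2}N^4)^2.$$
Thus $\Sigma\lesssim KN^{11/3}E^{1/2}$. By (11), $E^{3/2}\lesssim K^5N^{11/3}$, which is the required bound.

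*Case 2: $t_2>t_0$.* Using $\rho^2\le t_1t_2$ together with (c), (a) and (12),
$$\Sigma^2\le(J\rho^4)(Jt_1^3t_2^3)\lesssim\Pi E\,(\Pi N^2)^2.$$
Since $K\le N^{1/3}$, this gives
$$\Sigma\lesssim K^{3/2}N^{7/2}E^{1/2}\le KN^{11/3}E^{1/2}.$$
We finish as in Case 1.

*Case 3: $t_2\le t_0<t_1$.* Using $\rho\le t_2$ together with (c), (d), (a) and (12),
$$\begin{aligned}
\Sigma^5&\le(J\rho^4)^2(J\rho^3)^2\,Jt_1^5t_2^6\\
&\lesssim(\Pi E)^2\Lambda^6\,(t_1^3|D_1|)^3\,(t_2^6|D_2|)\\
&\lesssim\Pi^{13/2}N^{10}\Lambda^6E^2.
\end{aligned}$$
By (11), $E^8\lesssim K^{53/2}N^{33/2}\Lambda^6$. Since $\Lambda^6\le N^{55/18}$ and $\frac{33}2+\frac{55}{18}=\frac{176}9$, we get
$$E\lesssim K^{53/16}N^{22/9}\le K^{10/3}N^{22/9}.$$
This completes the proof. ∎

## 6. Proof of Theorem 1

Put $\theta=98/321$. We must show that $K\gtrsim N^\theta$, so we may assume that $K\le N^\theta$. In particular $K\le N^{1/3}$.

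Apply Lemma 4 with
$$\lambda=N^{488/963},\qquad\text{so that}\qquad\lambda^{15}=N^{2440/321}\quad\text{and}\quad\lambda\le N^{55/108}.$$
One of the parts $U$, $V$ has at least $N/2$ elements.

- If $|U|\ge N/2$, we apply Lemma 5 to $U$ in $(F,+)$. By (4) and Lemma 4, its parameters satisfy
$$E\lesssim K^{3/4}N^{13/4},\qquad\Lambda\lesssim N/\lambda.$$
- If $|V|\ge N/2$, we apply Lemma 5 to $V$ in $F^*$. By Proposition 6 and Lemma 4, its parameters satisfy
$$E\lesssim K^{10/3}N^{22/9},\qquad\Lambda\le\lambda.$$

Since $K\le N^\theta$, in both cases we have $K\le N^{0.31}$, $E\lesssim N^{3.48}$ and $\Lambda\lesssim N^{0.51}$. Hence $K^{19}E^7\Lambda^5\lesssim N^{32.8}$. For large $N$ this rules out the second alternative of Lemma 5, so
$$N^{58}\lesssim K^{29}E^{12}\Lambda^{15}.$$

In the additive case this reads $N^{58}\lesssim K^{38}N^{54}\lambda^{-15}$. Therefore
$$K^{38}\gtrsim N^4\lambda^{15}=N^{3724/321}=N^{38\theta}.$$
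In the multiplicative case it reads $N^{58}\lesssim K^{69}N^{88/3}\lambda^{15}$. Therefore
$$K^{69}\gtrsim N^{86/3}\lambda^{-15}=N^{6762/321}=N^{69\theta}.$$
In either case $K\gtrsim N^{98/321}$, that is, $\max(|A+A|,|AA|)\gtrsim N^{419/321}$. ∎
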